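# Six-Vertex Models with Many Vertex Types: New Planar Algorithms and a Classification on Every Orientable Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of the six-vertex model for every finite *set* of vertex types with algebraic complex weights, in the plane and on every fixed orientable surface. The problem is either (1) in P-time on all graphs, or (2) #P-hard in general but in P-time on each fixed orientable surface, or (3) in P-time in the plane but #P-hard on the torus, or (4) #P-hard in the plane. The criterion is explicit. Class (2) contains new families that cannot be seen with one vertex type. Class (3) contains some of the planar algorithms of Cai, Fu and Shao.

We then allow vertices of arbitrary even degree. If one six-vertex type with at least five nonzero weights is present, the planar problem is #P-hard unless all types are matchgates. With no such hypothesis, planar tractability is undecidable, even for one 0-1 valued type.

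## 1 Introduction

The six-vertex model is a weighted sum over the Eulerian orientations of a 4-regular graph. A vertex sees one of six local configurations, and the list of their weights is its *signature*. Different sites may carry different signatures, as in staggered or inhomogeneous lattices. The natural computational problem is therefore parameterized by a set of signatures. If all even degrees are allowed, this is the problem #EO of counting weighted Eulerian orientations.

On general graphs the complexity is known. Cai, Fu and Xia [5] treated one six-vertex signature. Meng, Wang and Xia [13], together with Guan, Shao and Shi [10], classified all of #EO. Liu, Meng and Wang [12] recently gave a dichotomy for all complex-valued Boolean Holant problems.

Much less is known in the plane. Cai, Fu and Shao [4] classified one six-vertex signature, and found a tractable family not explained by the Fisher–Kasteleyn–Temperley (FKT) algorithm. Cai, Fan, Shao and Tang [2] extended this to one eight-vertex signature. Both papers are steps toward a classification of planar Holant problems with asymmetric signatures. Neither covers sets of signatures, higher arity, or other surfaces.

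We extend the theorem of [4] in all three directions.

*Sets.* We classify all finite sets of six-vertex signatures and edge weights. New tractable cases appear, including a family with a free complex parameter. Some consist of two signatures that are each tractable on all graphs, are jointly #P-hard, and become tractable again in the plane.

*Surfaces.* The FKT algorithm extends to every fixed surface [9, 16]. We determine which of the other planar algorithms do. Some do not, already for one signature: the example given in [4] to illustrate its new algorithm is #P-hard on the torus.

*Arity.* As soon as one sufficiently nondegenerate six-vertex signature is present, matchgates account for all planar tractability in every arity. One would like an explicit criterion for all of planar #EO. We show that none exists unless #P is contained in P-time.

We use several earlier ideas. The decomposition into loops, the connection with planar #CSP, and the Möbius action on binary signatures come from [4]. Our first preprocessing step is the chain reaction of [5, 15]. Testing decomposability on four coordinates is in the spirit of [11].

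Cai, Maran and Young [7] showed that the existence of certain planar gadgets is undecidable. Whistler [18] proved that tractability of planar counting problems on small domains is undecidable, using the word problem and van Kampen diagrams. Our undecidability proof follows the same scheme, for which we claim no novelty. Its purpose is to place the obstruction inside #EO, with one 0-1 valued signature.

We do not classify sets of eight-vertex signatures. We also leave open whether planar #EO has a dichotomy with an undecidable criterion.

## 2 Preliminaries and Notations

All weights are algebraic complex numbers. We write $\mathfrak i=\sqrt{-1}$, and $\mu_k$ for the group of $k$-th roots of unity. *Tractable* means computable in polynomial time. Reductions are polynomial-time Turing reductions.

### 2.1 Definitions and Notations

An *EO signature* is a function on $\{0,1\}^{2n}$ supported on strings of Hamming weight $n$. Let $\mathcal F$ be a finite set of them. An instance of $\#\mathrm{EO}_\gamma(\mathcal F)$ is a graph embedded in the closed orientable surface of genus $\gamma$. Each vertex carries a signature from $\mathcal F$, whose inputs are its half-edges (*legs*) in counterclockwise order from a specified first leg.

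The output is the sum of the products of the vertex weights, over all assignments that give opposite values to the two halves of each edge. The value 1 means outgoing. Thus $\#\mathrm{EO}_0(\mathcal F)$ is the problem $\operatorname{Pl-Holant}(\neq_2\mid\mathcal F)$ of [4].

A binary EO signature is written $[\alpha,\beta]$, listing its values at $01$ and $10$. A *six-vertex signature* $f$ has arity 4 and entries
$$a=f_{0011},\quad x=f_{1100},\quad b=f_{0110},\quad y=f_{1001},\quad c=f_{0101},\quad z=f_{1010}.$$
The *outer pairs* are $(a,x)$ and $(b,y)$, and the *inner pair* is $(c,z)$. A quarter turn shifts the cyclic sequence $(a,b,x,y)$ and exchanges $c$ with $z$. Put
$$B(f)=\begin{bmatrix}c&b\\y&z\end{bmatrix},\qquad B'(f)=\begin{bmatrix}c&a\\x&z\end{bmatrix},\qquad C(f)=\begin{bmatrix}a&b\\y&x\end{bmatrix}.$$
These are the restrictions of $f$ to the three *pairings* $12|34$, $14|23$ and $13|24$, in which paired legs take opposite values. The first two are functions of inputs 1 and 3, and the third is a function of inputs 1 and 2. Two paired legs form a *strand*.

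Every six-vertex signature has exactly one of the following types.

- It is *touching* if an outer pair is zero. Its *constraint* is $B(f)$, taken after a rotation that makes $a=x=0$.
- It is a *crossing* if $c=z=0$ and it is not touching. A crossing is *pinned* if it has two nonzero entries. It is *full* if it has four, and then we put $J(f)=ax/(by)$.
- It is a *tripod* if each pair has exactly one nonzero entry. One leg is then constant on the support. The tripod is *up* if that constant is 1, and *down* otherwise.
- It is *rich* if no pair is zero and at least four entries are nonzero.

In particular, a signature with at least five nonzero entries is rich. A set is *one-sided* if it has no rich signature and does not have both an up and a down tripod.

### 2.2 Gadget Construction and Polynomial Interpolation

Attaching $f$ to two adjacent legs of another signature applies the *operator* $\operatorname{diag}(a,B(f),x)$, in the basis $00,01,10,11$. The series composition $f\circ f'$ has the product operator. Similarly, $[\alpha,\beta]$ acts on one leg by $\operatorname{diag}(\alpha,\beta)$. Joining two adjacent legs by an edge is called *capping*. Two of the caps of $f$ are
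$$[c+b,\ y+z]\quad\text{and}\quad[c+y,\ b+z],\tag{1}$$
and the others are obtained by rotating $f$.

**Lemma 2.1.** *Let $O$ be the operator of a signature of arity 2 or 4 in $\mathcal F$. Suppose $O'$ satisfies every homogeneous polynomial equation satisfied by all of $O,O^2,O^3,\dots$. Then adding the signature with operator $O'$ does not change the complexity of $\#\mathrm{EO}_\gamma(\mathcal F)$.*

**Proof.** If $O'$ occurs $m$ times, the value of the instance is a linear function of the vector $v(O')$ of all degree $m$ monomials in its entries. This vector has dimension $D=m^{O(1)}$. Since $v(OA)$ is linear in $v(A)$, the vectors $v(O),\dots,v(O^D)$ span all the $v(O^k)$. By hypothesis $v(O')$ lies in this span. Compute its coefficients, and query the $D$ instances in which $O'$ is replaced by a chain of length $1,\dots,D$. ∎

Let $\mathcal W$ be the smallest set that contains $\mathcal F$ and $[1,1]$ and is closed under nonzero scalars, planar gadgets and Lemma 2.1. For every finite $\mathcal G\subseteq\mathcal W$ and every $\gamma$, the problem $\#\mathrm{EO}_\gamma(\mathcal G)$ reduces to $\#\mathrm{EO}_\gamma(\mathcal F)$. Let $\mathcal T$ be the set of constraints of the touching signatures in $\mathcal W$.

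The Zariski closure of the powers of an invertible matrix, within the invertible matrices, is a group. So $\mathcal W$ contains the inverses of its invertible operators. If $[1,t]\in\mathcal W$ for a nonzero $t$ that is not a root of unity, then $\mathcal W$ contains all binary EO signatures.

### 2.3 Tractable Signature Sets

We use the standard classes $\mathscr P$ (product type), $\mathscr A$ (affine), $\mathscr M$ (matchgate signatures) and $\widehat{\mathscr M}$ (Hadamard transforms of matchgate signatures); see [3, 4]. Both $\mathscr P$ and $\mathscr A$ are closed under products and under identifying, complementing and summing out variables.

The *cross ratio* of a $2\times2$ matrix $g$ without zero entries is $g_{00}g_{11}/(g_{01}g_{10})$. We need the following descriptions.

- A function of two bits is in $\mathscr P$ iff it has at most two nonzero entries, or has four and cross ratio 1.
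- It is in $\mathscr A$ iff its nonzero entries have ratios in $\mu_4$, and it has at most two of them, or has four and cross ratio $\pm1$.
- It is in $\widehat{\mathscr M}$ iff it is invariant up to a global sign under complementing both bits.
- A touching signature is in $\widehat{\mathscr M}$ iff its constraint is.
- All binary EO signatures are in $\mathscr M$. A six-vertex signature is in $\mathscr M$ iff
$$cz=ax+by.\tag{2}$$

If $\mathcal F\subseteq\mathscr M$ or $\mathcal F\subseteq\widehat{\mathscr M}$, then $\#\mathrm{EO}_\gamma(\mathcal F)$ is tractable for every fixed $\gamma$. Indeed, substituting matchgates, after a Hadamard transformation in the second case [17], gives a sum over weighted perfect matchings on the same surface [9, 16].

### 2.4 Known Dichotomies and Hardness Results

**Theorem 2.2** ([3, 6]). *Let $\mathcal S$ be a finite set of functions on Boolean variables. Then $\#\mathrm{CSP}(\mathcal S)$ is tractable if $\mathcal S\subseteq\mathscr P$ or $\mathcal S\subseteq\mathscr A$, and #P-hard otherwise. Planar $\#\mathrm{CSP}(\mathcal S)$ is #P-hard unless $\mathcal S$ is contained in $\mathscr P$, $\mathscr A$ or $\widehat{\mathscr M}$.*

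**Theorem 2.3** ([4], Sections 4–6).

*(a) If $f$ is rich and $f\notin\mathscr M$, then $\#\mathrm{EO}_0(f)$ is #P-hard.*

*(b) If $f$ has a zero pair and exactly three nonzero entries, then $\#\mathrm{EO}_0(f)$ is #P-hard.*

*(c) For a finite set $\mathcal G$ of touching signatures, planar #CSP over their constraints reduces to $\#\mathrm{EO}_0(\mathcal G)$.*

## 3 Main Theorems, Proof Outline and Sample Problems

**Definition 3.1.** For $\epsilon=\pm1$, the class $\mathscr P_\epsilon$ consists of all binary EO signatures, and all six-vertex signatures for which $B(f)$, $B'(f)$ and $\left[\begin{smallmatrix}a&b\\y&\epsilon x\end{smallmatrix}\right]$ are in $\mathscr P$.

For $\lambda\ne0$ and $\eta\in\{1,\mathfrak i\}$, the class $\mathscr A_{\lambda,\eta}$ consists of the affine binary EO signatures, and all six-vertex signatures such that

1. $B(f)$ and $B'(f)$ are in $\mathscr A$;
2. each of $b/a,\ x/b,\ y/x,\ a/y$ lies in $\lambda\mu_4$ whenever its numerator and denominator are nonzero;
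3. $C(f)$ does not have exactly three nonzero entries, and if it has four then $ax/(by)=\pm\eta$.

The class $\mathscr A_{\lambda,\eta}$ depends only on $\eta$ and the coset $\lambda\mu_4$. If it contains a tripod then $\lambda\in\mu_4$. If it contains a full crossing then $\lambda\in\mu_8$, because $x/a\in\mu_4\cap\lambda^2\mu_4$.

**Theorem 3.2.** *Let $\mathcal F$ be a finite set of EO signatures of arity at most 4. Then $\#\mathrm{EO}_0(\mathcal F)$ is tractable in the following cases, and #P-hard otherwise:*

1. *$\mathcal F\subseteq\mathscr M$ or $\mathcal F\subseteq\widehat{\mathscr M}$;*
2. *$\mathcal F$ is one-sided and $\mathcal F\subseteq\mathscr P_\epsilon$ for some $\epsilon$;*
3. *$\mathcal F$ is one-sided and $\mathcal F\subseteq\mathscr A_{\lambda,\eta}$ for some $\lambda,\eta$.*

**Theorem 3.3.** *Let $\mathcal F$ be as above and fix $\gamma\ge1$. Then $\#\mathrm{EO}_\gamma(\mathcal F)$ is tractable if condition 1 or 2 holds. It is also tractable if condition 3 holds and either $\lambda\in\mu_4$ or $\mathcal F$ has no full crossing. Otherwise it is #P-hard.*

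On general graphs, the tractable sets are the one-sided subsets of $\mathscr P_1$ and of $\mathscr A_{1,1}$, and all other sets are #P-hard [10, 13]. Together with the two theorems, this gives the four classes in the abstract.

**Theorem 3.4.** *Let $\mathcal F$ be a finite set of EO signatures of any arities that contains a rich six-vertex signature. For every fixed $\gamma\ge0$, the problem $\#\mathrm{EO}_\gamma(\mathcal F)$ is tractable if $\mathcal F\subseteq\mathscr M$, and #P-hard otherwise.*

**Theorem 3.5.** *There are a finitely presented group $H$ with unsolvable word problem and a computable map from words $u$ to 0-1 valued EO signatures $f_u$, such that $\#\mathrm{EO}_0(f_u)$ is #P-hard if $u=1$ in $H$, and tractable otherwise.*

The proof has three cases.

- **Case I: $\mathcal W$ contains a rich signature.** We use it to act on other signatures by a general linear or an orthogonal group. Every non-matchgate is then reduced to arity 4.
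- **Case II: the arity is at most 4 and $\mathcal W$ has no rich signature.** Instances decompose into loops. The complexity is decided by $\mathcal T$ and by the intersection numbers of the loops.
- **Case III: high arity with no further hypothesis.** Planar gadgets can simulate derivations in a group.

We first give three examples. Entries that are not listed are zero.

**Problem 1.** Take the pinned crossing $a=1,\ b=2$ and the touching signature $b=c=y=1,\ z=-1$. Each alone is tractable on all graphs. Together they are #P-hard on general graphs, and the set lies in neither $\mathscr M$ nor $\widehat{\mathscr M}$. It lies in $\mathscr A_{2,1}$, so it is tractable on every fixed orientable surface. The number 2 may be replaced by any nonzero $\lambda\notin\mu_4$.

**Problem 2.** Take the full crossing $a=b=y=1,\ x=-1$ and the touching signature $a=1,\ x=2$. The same conclusions hold, now because the set lies in $\mathscr P_{-1}$.

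**Problem 3.** The single signature $a=x=1,\ b=y=\sqrt{\mathfrak i}$ is Problem 4 of [4]. It is tractable in the plane and #P-hard on the torus. In contrast, $a=b=x=1,\ y=\mathfrak i$ is tractable on every fixed orientable surface, although it is #P-hard on general graphs.

## 4 Case I: A Rich Signature

In this section $\mathcal F$ has arbitrary arities, $\#\mathrm{EO}_0(\mathcal F)$ is not #P-hard, and $f\in\mathcal W$ is rich.

By Theorem 2.3(a), $f$ satisfies (2). At least one of the three products in (2) is nonzero, so at least two are. Hence $f$ has at most one zero entry. Rotate it so that $ax\neq0$. Then $B=B(f)$ has determinant $ax\ne0$ and at least three nonzero entries.

**Lemma 4.1.** *Every six-vertex signature in $\mathcal W$ is in $\mathscr M$.*

**Proof.** Suppose $g\in\mathcal W$ violates (2). It is not a tripod, and it is not rich by Theorem 2.3(a). By Theorem 2.3(b), its nonzero entries form one or two complete pairs.

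Suppose they form one pair. Rotate $g$ so that $B(g)$ is an invertible monomial matrix. Then $f\circ g$ is touching, and its constraint is invertible with at least three nonzero entries. By Theorem 2.3(b) it has four. It violates (2), so we may replace $g$ by $f\circ g$.

Now $g$ has two complete pairs. Rotate it so that its pair $(a,x)$ is one of them. Again $B(g)$ is invertible and monomial, so $f\circ g$ is rich. The quantity $\det B(\cdot)/(ax)$ is multiplicative under composition. It equals 1 for $f$ and differs from 1 for $g$. Hence $f\circ g\notin\mathscr M$, contradicting Theorem 2.3(a). ∎

Identify an EO signature $g$ of arity $2n$ with the vector $\sum_\alpha g(\alpha)e_\alpha\in\Lambda^n\mathbb C^{2n}$. Here $e_\alpha$ is the wedge of the $e_k$ with $\alpha_k=1$, in increasing order. Call $g$ *decomposable* if it is a wedge of $n$ vectors. For $n=2$ this is exactly (2), the Plücker relation.

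A six-vertex matchgate with $a=1$, attached to legs $k$ and $k+1$, acts as the exterior power of the map given by its $2\times2$ block on $\operatorname{span}(e_{k+1},e_k)$. The invertible maps of this form generate $\mathrm{GL}_{2n}$. Each $e_\alpha$ is a matchgate signature, so every decomposable signature is in $\mathscr M$.

In any basis, call two wedge monomials *neighbors* if they differ in one factor. Writing a subspace as the graph of a matrix gives the following fact.

> **(K)** If a decomposable vector has a nonzero coefficient at a monomial and zero coefficients at all its neighbors, then it is a multiple of that monomial.

We will show that all of $\mathcal W$ is decomposable. Let $S\subseteq\mathbb P^1$ be the set of ratios $\beta/\alpha$ of the nonzero $[\alpha,\beta]\in\mathcal W$. It contains 1 and is closed under inversion.

Let $G$ consist of the matrices $B(f')/a'$, where $f'\in\mathcal W$ is a six-vertex signature with $a'x'\neq0$. By Lemma 4.1, $G$ is a group. It permutes $S$ by Möbius transformations. It contains $\operatorname{diag}(1,t)$ and $\operatorname{diag}(t,1)$ for every $t\in S\setminus\{0,\infty\}$. It also contains a multiple of $B^{\mathsf T}$, by a half turn of $f$.

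**Lemma 4.2.** *Either $S\subseteq\{1,-1\}$, or $\mathcal W$ contains all binary EO signatures and $G=\mathrm{GL}_2$.*

**Proof.** Suppose $S\not\subseteq\{1,-1\}$, so that $|S|\ge3$.

If $S=\{0,1,\infty\}$, then the rows and columns of $B$ are binary signatures in $\mathcal W$. All nonzero entries of $B$ are then equal, and exactly one entry is zero because $B$ is invertible. The row sums of $B$ give $2\in S$, a contradiction. So $S$ contains some $t\notin\{0,1,\infty\}$.

Suppose $B$ and $\operatorname{diag}(1,t)$ generate a finite subgroup of $\mathrm{PGL}_2$. It preserves a positive definite Hermitian form, which is diagonal since $t\neq1$. After a diagonal conjugation, $B$ is a multiple of $\left[\begin{smallmatrix}p&q\\-\bar q&\bar p\end{smallmatrix}\right]$, and $pq\ne0$. So $by/(cz)<0$, and (2) gives $ax/(cz)>0$. The same argument then shows that the block of a quarter turn of $f$ and $\operatorname{diag}(1,t)$ generate an infinite group.

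In either case $G$ has a finitely generated subgroup with infinite image in $\mathrm{PGL}_2$. By Schur's theorem that finitely generated linear torsion groups are finite, $G$ has an element of infinite projective order. By Lemma 2.1, the image of $G$ contains a connected algebraic subgroup of positive dimension.

This subgroup fixes at most two points, so some point of $S$ has a cofinite orbit. Thus $S$ contains a nonzero number that is not a root of unity, and $\mathcal W$ contains all binary EO signatures.

Now $G$ contains all invertible diagonal matrices. Over an algebraically closed field, a proper subgroup of $\mathrm{GL}_2$ with this property consists entirely of monomial, of upper triangular, or of lower triangular matrices [1]. No such group contains both $B$ and $B^{\mathsf T}$. ∎

**Lemma 4.3.** *If $S\not\subseteq\{1,-1\}$, then every signature in $\mathcal W$ is decomposable.*

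**Proof.** Let $g\in\mathcal W$ be a counterexample of least arity $2n$. Then $n\ge3$. By Lemma 4.2 we may apply any element of $\mathrm{GL}_{2n}$ to $g$.

Scale $g$ so that $g(\alpha)=1$ for some $\alpha$. Add to each $e_i$ with $\alpha_i=1$ a suitable combination of the $e_j$ with $\alpha_j=0$. This removes all neighbors of $e_\alpha$ from $g$.

Take $i,j$ with $\alpha_i=1$ and $\alpha_j=0$. Make these legs adjacent by a permutation matrix, and fix their values to $1,0$ with the signature $[1,0]$. The result is decomposable by minimality, so it has only one term by (K).

Thus no other string of the support agrees with $\alpha$ at both $i$ and $j$. This holds for all such $i,j$, and all strings in the support have weight $n$. Hence $g=e_\alpha+\kappa e_{\bar\alpha}$ with $\kappa\ne0$.

Cap two adjacent legs on which $\alpha$ differs. The result has the same form and arity $2n-2\ge4$. By (K) it is not decomposable, a contradiction. ∎

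**Lemma 4.4.** *If $S\subseteq\{1,-1\}$, then every signature in $\mathcal W$ is decomposable.*

**Proof.** *Step 1: the orthogonal group acts.* Both $B$ and $B^{\mathsf T}$ permute $S$. If $S=\{1\}$, then (1) gives $y=b$ and $z=c$. If $S=\{1,-1\}$, then $B$ commutes or anticommutes with $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.

In both cases $y=\epsilon b$ and $z=\epsilon c$ for a sign $\epsilon$. As $f$ has at most one zero, these four entries are nonzero. The same argument for a quarter turn gives $x=\epsilon a$. If $\epsilon=-1$, attach $[1,-1]$ to the first leg. So we may assume
$$(x,y,z)=(a,b,c),\qquad c^2=a^2+b^2,\qquad abc\ne0.$$

The eigenvalues of $B/a$ are $\tau^{\pm1}$, where $\tau=(c+b)/a$. For a quarter turn of $f$, the corresponding eigenvalue is $(c+a)/b=(\tau+1)/(\tau-1)$. If both have modulus 1, then $\tau=\pm\mathfrak i$ and $c=0$, which is false. So one has infinite order. By Lemma 2.1, $G$ contains every $\left[\begin{smallmatrix}r&s\\s&r\end{smallmatrix}\right]$ with $r^2-s^2=1$.

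These matrices are the rotations of consecutive coordinate planes for the form $q(\xi)=\sum_k(-1)^k\xi_k^2$. They generate $\mathrm{SO}(q)$, so $\mathcal W$ is closed under $\mathrm{SO}(q)$ in every arity.

Let $\mathcal W^\pm$ be the closure of $\mathcal W$ under $\mathrm O(q)$. An element of $\mathrm O(q)$ is an element of $\mathrm{SO}(q)$ followed by at most one sign change, on a leg of our choice. Hence $\mathcal W^\pm$ is closed under planar gadgets in which every constituent keeps a dangling leg. Its nonzero binary signatures have ratio $\pm1$, and its signatures of arity 4 are decomposable.

*Step 2: a normal form.* Group the legs into $n$ consecutive blocks of two. In each block use the four letters
$$|\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2,\qquad|\mathbf0\rangle=|00\rangle,\qquad|\mathbf1\rangle=|11\rangle.$$
In block $i$, the letters $+$ and $-$ are vectors $u_i$ and $w_i$. These are dual bases of two maximal isotropic subspaces for $q$. Up to sign, words in the four letters are the wedge monomials in the $u_i$ and $w_i$. Capping a block, with or without a sign change, extracts the coefficient of $-$ or of $+$ in that block.

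Let $g\in\mathcal W^\pm$ be nonzero. The representation $\Lambda^n\mathbb C^{2n}$ of $\mathrm O(q)$ is irreducible [8]. So after applying an element of $\mathrm O(q)$ and scaling, the coefficient of $|{+}^n\rangle=u_1\wedge\dots\wedge u_n$ is 1.

Let $A_{ij}$ be the coefficient of the neighbor in which $u_i$ is replaced by $w_j$. Capping all blocks except the $i$-th gives $|+\rangle+A_{ii}|-\rangle$. Its ratio is $\pm1$, so $A_{ii}=0$. This remains true after any change of dual bases, and such changes act on $A$ by congruence. So $A$ is skew-symmetric.

The map $u_i\mapsto u_i-\sum_jA_{ij}w_j$, $w_j\mapsto w_j$ therefore lies in $\mathrm{SO}(q)$. It removes all neighbors of $|{+}^n\rangle$. We say that $g$ is then in *normal form*.

By (K), every nonzero decomposable element of $\mathcal W^\pm$ thus represents a maximal isotropic subspace. This has the following consequence.

> **(L)** A decomposable element of $\mathcal W^\pm$ in which the letter $+$ never occurs is a multiple of $|{-}^n\rangle$.

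Indeed, a maximal isotropic subspace has a nonzero coordinate at some word in $\{+,-\}^n$. Here that word must be ${-}^n$. So the subspace is the graph of a skew-symmetric matrix over $\operatorname{span}(w_i)$. Up to sign, the squares of the entries of this matrix are the coefficients of the words in $\{+,-\}^n$ with two letters $+$. Hence the matrix is zero.

*Step 3: a minimal counterexample.* Let $g\in\mathcal W^\pm$ be non-decomposable, of least arity $2n$, and in normal form. Then $n\ge3$.

The coefficient of $+$ in any block is decomposable, so it equals $|{+}^{n-1}\rangle$ by (K). By (L), the coefficient of $-$ in any block is a multiple of $|{-}^{n-1}\rangle$. Hence
$$g=|{+}^n\rangle+\kappa|{-}^n\rangle+v,$$
where $v$ uses only the letters $\mathbf0$ and $\mathbf1$.

Join two adjacent blocks by two nested edges. This maps the two-letter words $++$, $--$, $\mathbf{01}$, $\mathbf{10}$ to 1, and all others to 0. With a sign change on the first leg, it maps $\mathbf{01}$ to 1 and $\mathbf{10}$ to $-1$, and it maps $++$, $--$, $\mathbf{00}$, $\mathbf{11}$ to 0.

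Applied to $g$, the signed version gives a decomposable vector with neither $+$ nor $-$. It is zero by (L). So $v$ is invariant under exchanging adjacent letters, and
$$g=g_n(\kappa,\rho):=|{+}^n\rangle+\kappa|{-}^n\rangle+\rho\,\Sigma_n.$$
Here $\Sigma_n$ is the sum of all words with $n/2$ letters $\mathbf0$ and $n/2$ letters $\mathbf1$. For odd $n$ we put $\Sigma_n=0$ and $\rho=0$.

The unsigned version gives $g_{n-2}(\kappa,2\rho)$, which is decomposable. If $n\geq5$, then (K) gives $\kappa=\rho=0$. If $n=3$, the result is binary with ratio $\pm1$, so $\kappa=0$.

Finally let $n=4$. The entries of $g_2(\kappa,\rho)$ are
$$a=x=\rho,\qquad c=z=\tfrac{1+\kappa}2,\qquad b=y=\tfrac{1-\kappa}2.$$
So it is decomposable iff $\kappa=\rho^2$. Applied to $g_2(\kappa,2\rho)$, this gives $\kappa=4\rho^2$.

Now join the last three blocks of one copy of $g$ to the first three blocks of another by nested edges. The result is $g_2(\kappa^2,3\rho^2)$, so $\kappa^2=9\rho^4$. The two equations force $\kappa=\rho=0$.

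In every case $g=|{+}^n\rangle$, which is decomposable. This is a contradiction. ∎

## 5 Case II: One-Sided Sets

In this section all signatures in $\mathcal F$ have arity at most 4. Complementing all inputs preserves the complexity and all classes in Theorem 3.2. It exchanges up and down tripods. So for a one-sided set we may assume that all tripods are up.

### 5.1 Algorithms

**Theorem 5.1.** *Let $\mathcal F$ be one-sided. Then $\#\mathrm{EO}_0(\mathcal F)$ is tractable if $\mathcal F\subseteq\mathscr P_\epsilon$ or $\mathcal F\subseteq\mathscr A_{\lambda,\eta}$. The same holds for every fixed genus, except possibly when $\mathcal F\subseteq\mathscr A_{\lambda,\eta}$ with $\lambda\notin\mu_4$ and $\mathcal F$ has a full crossing.*

**Proof.** At each touching vertex, choose a noncrossing pairing that contains the support. At each crossing, use the pairing $13|24$. A binary vertex is one strand.

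*Removing tripods.* Start at the constant leg of a tripod, which has value 1. Follow edges and strands until another leg of a tripod is reached. Values alternate along the path, so this leg has value 0 in every nonzero term.

If it is a constant leg, the answer is 0. Otherwise, restrict that tripod to the pairing that matches this leg with its constant leg. This preserves the value of the instance, the embedding and the class of the signature. It removes one tripod. Repeat until none remains.

*Loops.* The edges and strands now form closed curves. These meet transversally at crossing vertices, and can be pulled apart at touching vertices. Give loop $i$ a variable $s_i$ for its two orientations. Each 4-ary vertex contributes $B$, $B'$ or $C$, evaluated at literals of these variables. Each binary vertex contributes a unary function.

For $i\ne j$, let $I_{ij}$ be the number of crossings of loops $i$ and $j$, modulo 2. In the plane $I_{ij}=0$.

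*The class $\mathscr P_\epsilon$, and the class $\mathscr A_{\lambda,\eta}$ with $\lambda\in\mu_8$.* In the first case put $\mathscr C=\mathscr P$ and $\chi(s,t)=\epsilon^{st}$. In the second put $\mathscr C=\mathscr A$ and
$$\chi(s,t)=\lambda^{s\oplus t}\nu^{st},\qquad\text{where }\nu\in\{1,\mathfrak i\}\text{ and }\nu/\lambda^2=\pm\eta.$$
For every crossing $f$, the entrywise quotient $C(f)/\chi$ is in $\mathscr C$. In the second case this holds because the nonzero ones among $a,\ b/\lambda,\ y/\lambda,\ x/\nu$ have ratios in $\mu_4$, and their cross ratio is $\pm1$ when all four are nonzero.

The function $\chi$ is symmetric, and
$$\chi(s,t)^2,\qquad\chi(1-s,t)/\chi(s,t),\qquad\chi(s,s)$$
are all in $\mathscr C$. In the second case this uses $\lambda^2\in\mu_4$ and $\nu^2=\pm1$. So the value of the instance is
$$\sum_s p(s)\prod_{i<j:\ I_{ij}=1}\chi(s_i,s_j),\tag{3}$$
where $p$ is an explicit product of functions in $\mathscr C$. In the plane the product in (3) is empty, and Theorem 2.2 applies.

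Now fix a genus $\gamma$, and in the second case assume $\lambda\in\mu_4$. We may take $\lambda=1$, so that $\chi=\nu^{st}$ with $\nu\in\mu_4$ in both cases.

The number $I_{ij}$ depends only on the homology classes of the two loops modulo 2, and it vanishes when the classes are equal. There are $4^\gamma$ classes. Let $S_h$ be the sum of the $s_i$ in class $h$. The product in (3) is a function of the residues $S_h\bmod4$. Its Fourier expansion has a bounded number of terms $\prod_h\mathfrak i^{k_hS_h}$. Each term is a product of unary functions in $\mathscr P\cap\mathscr A$, so Theorem 2.2 applies to each.

*The class $\mathscr A_{\lambda,\eta}$ without full crossings.* This includes all $\lambda\notin\mu_8$. Every crossing is pinned, so one of its two strands has a forced orientation. Fix the orientation of each loop that contains such a strand, and return 0 in case of conflict. The remaining *free* loops are pairwise disjoint simple closed curves.

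At a crossing of a free loop with a fixed loop, the ratio of the weights for the two orientations of the free loop lies in $\lambda^{\pm1}\mu_4$. The exponent is the sign of the crossing, as one sees by rotating the signature so that its nonzero entries are $a$ and $b$.

So apart from affine factors, the free loop $i$ receives the weight $\lambda^{k_is_i}$, where $k_i$ is its total algebraic intersection number with the fixed loops. If it separates the surface, then $k_i=0$. In the plane the whole sum is therefore affine.

For $\gamma\ge1$, cut the surface along the nonseparating free loops, if there are any. No piece is a disc. By the Euler characteristic, all pieces are annuli except for some with at most $6\gamma-6$ boundary circles in total.

Each touching constraint between free loops belongs to one piece. Once the variables on the boundary of a piece are given, the sum over its interior is affine. Enumerate the variables on the boundaries of the pieces that are not annuli. The annuli form paths and cycles, which are evaluated by multiplying $2\times2$ matrices. ∎

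### 5.2 Hardness

If $f$ and $f'$ are crossings, then $f\circ f'$ is touching and
$$B'(f\circ f')=\begin{bmatrix}by'&aa'\\xx'&yb'\end{bmatrix}.\tag{4}$$
This is its constraint, up to transposing and complementing variables. When both crossings are full, its cross ratio is $1/(J(f)J(f'))$.

**Lemma 5.2.** *If $\mathcal W$ contains a full crossing $f$, then $\#\mathrm{CSP}(\mathcal S)$ reduces to $\#\mathrm{EO}_0(\mathcal F)$ for every finite $\mathcal S\subseteq\mathcal T$.*

**Proof.** Represent each variable by the boundary of a disc with thin arms. The value 1 means the counterclockwise orientation. For each constraint, let two arms touch from the outside, and put the corresponding touching signature there. Arms of different discs may cross.

Consider a crossing of two curves with variables $s$ and $t$. Number the legs so that input 1 equals $s$. Input 2 then equals $t$ at crossings of one sign, and $1-t$ at crossings of the other sign. The two signs occur equally often.

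A rotation $h$ of the inverse of $f$ is in $\mathcal W$ and has
$$C(h)=\begin{bmatrix}1/b&1/a\\1/x&1/y\end{bmatrix},\qquad\text{so}\qquad C(h)(s,1-t)=1/C(f)(s,t).$$
Put $f$ at the crossings of the first sign and $h$ at the others. Their weights cancel. ∎

The cancellation works on any orientable surface, for any two curves with algebraic intersection number zero.

**Theorem 5.3.** *Suppose $\#\mathrm{EO}_0(\mathcal F)$ is not #P-hard and $\mathcal W$ has no rich signature. Then $\mathcal F$ satisfies a condition of Theorem 3.2.*

**Proof.** Rotate an up tripod so that its nonzero entries are $a,c,y$. Rotate a down tripod so that its nonzero entries are $a',b',c'$. Their composition has five nonzero entries and is rich. So $\mathcal W$ is one-sided, and we assume its tripods are up. By Theorem 2.3(b), all its crossings are pinned or full.

By Theorems 2.2 and 2.3(c), $\mathcal T$ is contained in $\mathscr P$, $\mathscr A$ or $\widehat{\mathscr M}$. If $[\alpha,\beta]\in\mathcal W$, then placing it beside $[1,1]$ shows that $\left[\begin{smallmatrix}\alpha&\alpha\\\beta&\beta\end{smallmatrix}\right]\in\mathcal T$.

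*Suppose $\mathcal T\subseteq\mathscr P$.* By (4), $J(f)J(f')=1$ for all full crossings $f,f'\in\mathcal W$, including $f=f'$. So $J$ has one common value $\epsilon=\pm1$. Every other matrix that occurs in the definition of $\mathscr P_\epsilon$ is a constraint, up to symmetry, or has at most two nonzero entries. Hence $\mathcal F\subseteq\mathscr P_\epsilon$.

*Suppose $\mathcal T\subseteq\mathscr A$.* Then all binary signatures in $\mathcal W$ are affine. For a touching signature, $B$ and $B'$ are affine. For a crossing or a tripod, $B$ has at most two nonzero entries. If it has two, they are the two entries of one of the caps in (1). The same holds for $B'$ by rotation. So $B$ and $B'$ are affine for every six-vertex signature in $\mathcal W$.

Take any two of the ratios in item 2 of Definition 3.1, from signatures $f,f'\in\mathcal W$. Rotate these signatures so that the ratios are $b/a$ and $a'/y'$. Since $ab\ne0$, the signature $f$ is a crossing or an up tripod, and in both cases $c=0$.

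Thus $B'(f\circ f')$ has the nonzero entries $aa'$ and $by'$. Their ratio is in $\mu_4$, so $b/a$ and $a'/y'$ lie in one coset $\lambda\mu_4$.

Finally, (4) gives $J(f)J(f')=\pm1$ for full crossings. So all values of $J$ lie in $\{1,-1\}$, or all lie in $\{\mathfrak i,-\mathfrak i\}$. Hence $\mathcal F\subseteq\mathscr A_{\lambda,\eta}$.

*Suppose $\mathcal T\subseteq\widehat{\mathscr M}$, and $\mathcal T$ is contained in neither $\mathscr P$ nor $\mathscr A$.* Every binary signature in $\mathcal W$ has the form $[\alpha,\pm\alpha]$. By Lemma 5.2 and Theorem 2.2, there is no full crossing. There is no pinned crossing either, since one of its caps has exactly one nonzero entry.

An up tripod can be rotated so that its nonzero entries are $a,b,z$. It has the caps $[b,z]$ and $[0,b+z]$. So $z=-b$ and $[1,-1]\in\mathcal W$. Inserting $[1,-1]$ into the second cap gives $[0,\pm2b]$, a contradiction.

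So all six-vertex signatures in $\mathcal W$ are touching, and $\mathcal F\subseteq\widehat{\mathscr M}$. ∎

**Lemma 5.4.** *Let $\mathcal F\subseteq\mathscr A_{\lambda,\eta}$ be one-sided, with $\lambda\notin\mu_4$. Suppose $\mathcal F$ contains a full crossing $f$, and is contained in neither $\mathscr P_1$ nor $\mathscr P_{-1}$. Then $\#\mathrm{EO}_1(\mathcal F)$ is #P-hard.*

**Proof.** Either $\mathcal F$ has a touching signature whose constraint is not in $\mathscr P$, or it has full crossings $f',f''$ with $J(f')J(f'')\neq1$. By (4), in both cases some $g\in\mathcal T$ is not in $\mathscr P$. If $g\notin\mathscr A$, then Lemma 5.2 gives hardness. So assume $g\in\mathscr A$. It has cross ratio $-1$, so it is invertible, with an affine inverse.

The unary function $U=C(f)(\cdot,0)=(a,y)$ is not affine, since $a/y\in\lambda\mu_4$. Hence $U'(s)=\sum_{s'}g(s,s')U(s')$ is not affine. By Theorem 2.2, $\#\mathrm{CSP}(g,U')$ is #P-hard.

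Given an instance of this problem, draw its variables and binary constraints on the torus as in Lemma 5.2, using contractible curves. Add one longitude, with variable $t$. For each occurrence of $U'(s)$, add a meridian with a new variable $s'$. Let an arm of the disc of $s$ touch this meridian, with constraint $g(s,s')$.

The meridians are disjoint, and all are touched from the same side. Each meets the longitude once. Orient the longitude so that putting $f$ at these points gives the weights $C(f)(s',t)$. Every other crossing involves a contractible curve, and we cancel these as in Lemma 5.2.

The resulting value is $Z_0+Z_1$, where $Z_t$ is the sum with $t$ fixed. The value we want is $Z_0$. If $\mathcal W$ contains $[\alpha,\beta]$ with $\alpha\ne\beta$, insert it on the longitude. This gives $\alpha Z_0+\beta Z_1$, and hence $Z_0$.

Otherwise, (1) and its rotations show that every six-vertex signature in $\mathcal W$ is invariant under complementing all inputs. Then $Z_0=Z_1$. ∎

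## 6 Case III: High Arity and the Word Problem

**Proof of Theorem 3.5.** *The group.* Start from a finitely presented group with unsolvable word problem (Novikov–Boone). For each generator $k$, amalgamate along $\langle k\rangle$ with the dihedral group $\langle k\rangle\rtimes\mathbb Z_2$. The original group embeds in the result. We obtain $H=\langle g_1,\dots,g_m\mid R\rangle$ with unsolvable word problem, in which the $g_i$ are involutions and $R$ is a finite set of nonempty words.

Let $N=\mathbb Z[H]\times\mathbb Z[H]\times\mathbb Z$, with the product
$$(v_1,v_2,k)(v_1',v_2',k')=(v_1+v_1',\ v_2+v_2',\ k+k'+\langle v_1,v_2'\rangle),$$
where $H$ is an orthonormal basis of $\mathbb Z[H]$. Let $H$ act on $N$ by left translation. Let an involution $\theta$ act by negating the first two coordinates. Put $E=N\rtimes(H\times\langle\theta\rangle)$. The element $\zeta=(0,0,1)$ is central in $E$ and has infinite order.

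Put $n_1=(1_H,0,0)$ and $n_2=(0,1_H,0)$. The elements $g_{m+1}=\theta$, $g_{m+2}=\theta n_1$ and $g_{m+3}=\theta n_2$ are involutions. For a word $u$ in $g_1,\dots,g_m$, form the word
$$w=\big[[u,\ g_{m+1}g_{m+2}],\ [u,\ g_{m+1}g_{m+3}]\big].$$
If $u=1$ in $H$, then $w$ lies in the normal closure of $R$ in the free group. Otherwise, its value in $E$ is $\zeta^{\langle u-1,u-1\rangle}=\zeta^2$.

*Two letters.* We use a wreath product embedding in the style of [14]. For a word $v$ in the $g_i$, let $v^*$ be the word in the letters $P,Q$ obtained by the substitution
$$g_i\mapsto[Q,\ P^{-(2i-1)}QP^{2i-1}].$$
Both letters have exponent sum zero in $v^*$.

In $\Gamma=(E\wr\mathbb Z_2)\wr\mathbb Z$, interpret $P$ as the shift. Interpret $Q$ as the function whose value is the swap at 0, is $(g_i,1)$ at $2i-1$, and is trivial elsewhere. Then $Q^2=1$.

The support of $Q$ meets its shift by $2i-1$ only at 0. So $g_i^*$ is the function with the single nontrivial value $(g_i,g_i)$ at 0. Therefore $r^*=1$ in $\Gamma$ for every $r\in R$.

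If $u\ne1$, each conjugate of $w^*$ has the single nontrivial value $(\zeta^2,\zeta^2)$ at some position. Consequently
$$\text{no nonempty product of conjugates of }w^*\text{ is trivial in }\Gamma.\tag{5}$$

*The signature.* For a word $v$ in $P,Q$ and a bit $s$, let $v[s]$ be the string obtained by
$$P\mapsto1,\qquad P^{-1}\mapsto0,\qquad Q\mapsto s,\qquad Q^{-1}\mapsto1-s.$$
For $r\in R\cup R^{-1}$, let $f_r$ be the indicator of $\{r^*[0],r^*[1]\}$. Let $h$ be the indicator of the three strings
$$w^*[s]\ s\ \bar s\ t\ \bar t\qquad\text{with } st=0.$$
These are EO signatures. Let $f_u$ be their tensor product, with the factors placed side by side.

Every balanced string has a noncrossing matching of its zeros with its ones. So each factor is obtained from $f_u$, up to a positive scalar, by capping the other factors. Conversely, an $f_u$ vertex splits into its factors. It suffices to consider the set of factors.

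*Hardness when $u=1$.* The word $(w^*)^{-1}$ is obtained from the empty word by inserting words $r^*$, and by inserting or deleting adjacent inverse letters. Imitate these steps by adding a vertex $f_r$, adding an edge with two dangling ends, or capping.

We get a planar gadget with a nonnegative signature that is positive at both $(w^*)^{-1}[0]$ and $(w^*)^{-1}[1]$. Join it to all but the last four legs of $h$. The result is a touching signature with exactly three nonzero entries. It is #P-hard by Theorem 2.3(b).

*Tractability when $u\ne1$.* Each $f_r$ vertex has one bit, and each $h$ vertex has two bits $s,t$. Every leg carries a constant or a literal of one of these bits. Ignore the conditions $st=0$ for the moment.

The edges impose equations between literals and constants. If these are inconsistent, the answer is 0. Otherwise fix a solution. The bits fall into connected classes, and each class is either forced or can be complemented freely.

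We claim that the bit $s$ of every $h$ vertex is forced. Suppose one of them lies in a free class $K$. Label by $Q$ every leg that carries a literal from $K$. Label every other leg by $P$ or $P^{-1}$, according as its value in the fixed solution is 1 or 0. Since $Q^2=1$, the two halves of each edge have inverse labels in $\Gamma$.

The product of the labels around a vertex is $w^*$ at the $h$ vertices with $s\in K$, and is 1 at all other vertices. Take a connected component that contains a vertex of the first kind, and contract a spanning tree. The product around the resulting vertex is a product of conjugates of the original vertex products. It is also trivial, because the remaining edges are noncrossing loops. This contradicts (5).

So every condition $st=0$ involves at most one unforced bit. The number of solutions is zero or a power of 2, and it is found by propagation. ∎

## 7 Proof of the Main Theorems

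**Proof of Tractability.** The cases $\mathcal F\subseteq\mathscr M$ and $\mathcal F\subseteq\widehat{\mathscr M}$ are covered in Section 2.3. The other tractable cases of Theorems 3.2 and 3.3 are covered by Theorem 5.1.

**Proof of Hardness.** Suppose $\#\mathrm{EO}_0(\mathcal F)$ is not #P-hard.

If $\mathcal W$ contains a rich signature, then Lemmas 4.3 and 4.4 show that every signature in $\mathcal F$ is decomposable. Hence $\mathcal F\subseteq\mathscr M$. A planar instance is an instance on every surface, so this proves Theorem 3.4.

If $\mathcal W$ has no rich signature and all arities in $\mathcal F$ are at most 4, then Theorem 5.3 applies. Together with the previous paragraph, this proves Theorem 3.2.

Finally let $\gamma\ge1$, and suppose $\mathcal F$ is in none of the tractable cases of Theorem 3.3. Either it satisfies no condition of Theorem 3.2 and is #P-hard in the plane, or it satisfies the hypotheses of Lemma 5.4 and is #P-hard on the torus. In both cases $\#\mathrm{EO}_\gamma(\mathcal F)$ is #P-hard. ∎
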